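# A short proof of the maximum rank criterion for planar 4-webs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg and Lychagin proved that a planar 4-web has maximum rank three if and only if it is linearizable and its curvature vanishes. We give a short, self-contained proof, valid at every point of a smooth web. Three abelian relations give coordinates in which the web is linear. In those coordinates the first relation is a common integrating factor for four explicit 1-forms, and such a factor exists exactly when the curvature vanishes. Conversely, the factor gives three explicit relations. As a complement, we derive the analytic form of the criterion by a short hand computation.

## 1. Introduction

### The theorem

We work with $C^\infty$ germs at an arbitrary point $o$ of the plane. The same proof applies in the real-analytic and holomorphic categories.

A *4-web* consists of four pairwise transverse foliations $\mathcal F_1,\dots,\mathcal F_4$. Let $u_i$ be a first integral of $\mathcal F_i$ with $du_i\neq0$. An *abelian relation* is a quadruple of closed 1-forms $\alpha_i$ with sum zero, where $\alpha_i$ vanishes on the leaves of $\mathcal F_i$. Equivalently, it is an identity
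$$\sum_{i=1}^4 f_i(u_i)\,du_i=0 .$$
The *rank* is the dimension of the space of abelian relations. The web is *linear* in coordinates $(x,y)$ if its leaves are segments of straight lines. It is *linearizable* if such coordinates exist.

Any three of the foliations can be defined by nowhere zero 1-forms $\theta,\theta',\theta''$ with sum zero. There is a unique *connection form* $\gamma$ with
$$d\theta=\theta\wedge\gamma,\qquad d\theta'=\theta'\wedge\gamma,\qquad d\theta''=\theta''\wedge\gamma ,$$
since any two of these equations determine $\gamma$ and imply the third. The three forms are unique up to a common factor, which changes $\gamma$ by a closed form. So $d\gamma$ depends only on the 3-subweb. It is the *Blaschke curvature* $\Omega_{ijk}$ of $\mathcal F_i,\mathcal F_j,\mathcal F_k$. As in [GL], the *curvature of the 4-web* is
$$\Omega=\tfrac14\,(\Omega_{123}+\Omega_{124}+\Omega_{134}+\Omega_{234}).$$

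**Theorem** ([GL, Theorem 12]). *A planar 4-web has the maximum rank three if and only if it is linearizable and $\Omega=0$.*

### Previous proofs

The bound three on the rank is due to Bol [Bo]. I know three routes to the theorem.

1. Goldberg and Lychagin [GL] compute the compatibility obstruction of the abelian equation by means of multi-brackets. They identify one of its three coefficients with $\Omega$. They then compare the other two with the linearizability conditions of Akivis, Goldberg and Lychagin [AGL].

2. In the holomorphic case, Ripoll [R1, R2] computes the curvature of Hénaut's connection [H2], which is built by Cartan–Spencer theory. In a suitable basis its nonzero row is $(k_1,\ \partial_xk_1+L_1,\ \partial_yk_1+L_2)$, where $L_1=L_2=0$ are the linearizability conditions of [H1]. The trace formula identifies $k_1$ with the sum of the Blaschke curvatures (see [D] for any number of foliations). The theorem follows.

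3. The theorem can be assembled from classical results.
   - Rank three implies linearizability, by Lie [L] and Poincaré [Po]; see [BB, §27].
   - Rank three implies $\Omega=0$, by Mihăileanu's criterion; see [PP, Theorem 6.3.4].
   - For linear webs the criterion was announced by Pantazi, as reported in [GL], which also refers to [Pi, §5.1.3]. It can be proved through algebraic curves. A linear web is algebraic exactly when the sum $s$ of its slopes satisfies $s_{yy}=0$ [R2, §3], and Abel's theorem and its converse relate algebraicity to maximum rank.

### What is new

The contribution is the proof, and several of its ingredients are known. Lemma 1 is the usual prolongation argument behind Bol's bound. The coordinates in Section 3 are an affine chart of Poincaré's map. The forms $\eta_i$ of Lemma 2 are those used by Hénaut [H2], and $s_{yy}=0$ appears as an integrability condition in [R2, §3].

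The step I have not found elsewhere is this: *in Poincaré's chart, the first abelian relation is automatically a common multiple of the four forms $\eta_i$.* The vanishing of the curvature therefore comes with the linearization, at no further cost. Read backwards, the same step proves the converse.

As a result, the proof needs no linearizability conditions, no compatibility obstruction and no trace formula. It also does without Mihăileanu's criterion, algebraic curves, and Abel's theorem and its converse. Its only tools are uniqueness for linear ODEs, the inverse function theorem, local exactness of closed 1-forms, and Lagrange interpolation.

Sections 2 and 3 contain the whole proof. Section 4 is not needed for the theorem. It recovers the analytic form of the criterion, [GL, Theorem 9].

## 2. Two lemmas

**Lemma 1.** *The abelian relations that vanish at $o$ form a space of dimension at most one. If $\sum f_i(u_i)\,du_i=0$ is a nonzero relation vanishing at $o$, then $f_3'$ and $f_4'$ are both nonzero at $o$.*

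*Proof.* Take $u=u_3$ and $v=u_4$ as coordinates. Let $P$ and $Q$ be the slopes $dv/du$ of $\mathcal F_1$ and $\mathcal F_2$. By transversality, $P$, $Q$ and $P-Q$ are nowhere zero. Put
$$\theta_1=\frac{dv-P\,du}{P-Q},\qquad \theta_2=\frac{dv-Q\,du}{Q-P}.$$
Then
$$\theta_1+\theta_2+du=0,\qquad Q\theta_1+P\theta_2+dv=0. \tag{1}$$
So the abelian relations are the quadruples
$$\big((f+Qg)\theta_1,\ (f+Pg)\theta_2,\ f\,du,\ g\,dv\big),\qquad f=f(u),\quad g=g(v),$$
whose first entry is closed. The second entry is then closed because the sum is zero.

Define functions $m,n$ by
$$d\theta_1=\theta_1\wedge m\,du,\qquad d(Q\theta_1)=Q\theta_1\wedge n\,dv,$$
and put $w=-PQ$. Since $dv\wedge\theta_1=P\,du\wedge\theta_1$, the first entry is closed exactly when
$$f'-mf=w\,(g'-ng).$$
Call this common value $z$. Differentiating $z=f'-mf$ in $v$ and $z/w=g'-ng$ in $u$, we obtain the equivalent system
$$df=(z+mf)\,du,\qquad dg=\Big(\frac zw+ng\Big)dv,\qquad dz=\Big(\frac{w_u}{w}z-wn_ug\Big)du-m_vf\,dv. \tag{2}$$

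Along each segment issuing from $o$, this is a homogeneous linear ODE. So a relation is determined by the values of $f,g,z$ at $o$. If the relation vanishes at $o$, then $f=g=0$ there, and it is determined by $z(o)$ alone. Moreover, in that case $f'=z$ and $g'=z/w$ at $o$. ∎

We shall use the following standard fact.

**Lagrange's identity.** *For distinct numbers $p_1,\dots,p_r$, the solutions $(\lambda_i)$ of*
$$\sum_{i=1}^r\lambda_i\,p_i^{\,k}=0\qquad(0\le k\le r-2)$$
*are exactly the multiples of the vector with entries $1/\prod_{j\ne i}(p_i-p_j)$.*

Indeed, the coefficient of $t^{r-1}$ in the Lagrange interpolation formula for $t^k$ shows that this vector is a solution. The Vandermonde matrix of the system has rank $r-1$, so the solution space is a line.

**Lemma 2.** *Let a 4-web be linear in coordinates $(x,y)$, with finite slopes $p_1,\dots,p_4$, and put*
$$\eta_i=\frac{dy-p_i\,dx}{\prod_{j\ne i}(p_i-p_j)} .$$
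*Then $\Omega=0$ if and only if there is a nowhere zero function $\rho$ such that all four forms $\rho\eta_i$ are closed.*

*Proof.* Write $\sigma_i=dy-p_i\,dx$. The slope $p_j$ is constant on the leaves of $\mathcal F_j$, so $dp_j=(p_j)_y\,\sigma_j$. Also $\sigma_j\wedge\sigma_i=(p_i-p_j)\,dx\wedge\sigma_i$. Hence
$$d\sigma_i=(p_i)_y\,dx\wedge\sigma_i,\qquad -\frac{d(p_i-p_j)}{p_i-p_j}\wedge\sigma_i=(p_j)_y\,dx\wedge\sigma_i\quad(j\ne i).$$
For $i\in I\subseteq\{1,2,3,4\}$, put $\eta_i^I=\sigma_i/\prod_{j\in I\setminus\{i\}}(p_i-p_j)$ and $s_I=\sum_{j\in I}p_j$. The Leibniz rule gives
$$d\eta_i^I=(s_I)_y\,dx\wedge\eta_i^I. \tag{3}$$

First let $|I|=3$. The three forms $\eta_i^I$ have sum zero by Lagrange's identity. By (3), their connection form is $-(s_I)_y\,dx$. Each index lies in three of the four triples, so with $s=p_1+p_2+p_3+p_4$ we get
$$\Omega=-\tfrac34\,d(s_y\,dx).$$

Now let $|I|=4$. Then (3) gives
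$$d(\rho\eta_i)=(d\rho+\rho\,s_y\,dx)\wedge\eta_i .$$
Since $\eta_1$ and $\eta_2$ are independent, all four forms $\rho\eta_i$ are closed exactly when $d\rho/\rho=-s_y\,dx$. Such a $\rho$ exists exactly when $s_y\,dx$ is closed, that is, when $\Omega=0$. ∎

## 3. Proof of the theorem

Identify a relation with its vector of coefficients $(f_i(u_i))_{i=1}^4$. Its value at a point $\xi$ lies in the plane
$$E_\xi=\Big\{t\in\mathbb R^4:\ \sum t_i\,du_i(\xi)=0\Big\}.$$
By Lemma 1, evaluation at $o$ has a kernel of dimension at most one. So the rank is at most three. If it equals three, evaluation maps onto $E_o$ and has a nonzero kernel.

**Rank three implies linearizability and $\Omega=0$.** Choose relations $A,B,C$ such that

- $A(o),B(o)$ is a basis of $E_o$, and no entry of $A(o)$ is zero;
- $C\ne0$ and $C(o)=0$.

The condition on $A(o)$ can be met because, by transversality, no coordinate $t_i$ vanishes identically on $E_o$.

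For $\xi$ near $o$, the vectors $A(\xi),B(\xi)$ form a basis of $E_\xi$. So there are unique smooth functions $x,y$, vanishing at $o$, with
$$C=yA-xB.$$
The ratios $p_i=B_i/A_i$ and $q_i=C_i/A_i$ are functions of $u_i$ alone, and
$$q_i=y-p_ix. \tag{4}$$
Differentiate (4) at $o$, where $x$ and $C_i$ vanish:
$$dy-p_i\,dx=\frac{C_i'}{A_i}\,du_i\qquad\text{at }o.$$
By Lemma 1, the right-hand sides for $i=3,4$ are linearly independent. Hence $dx\wedge dy\neq0$ at $o$, and $(x,y)$ are coordinates. By (4), each leaf of $\mathcal F_i$ lies on a line $y=p_ix+q_i$. So the web is linear in these coordinates, with slopes $p_i$, which are distinct by transversality.

Write $A_i\,du_i=\lambda_i(dy-p_i\,dx)$, with $\lambda_i$ nowhere zero. The relations $A$ and $B$ read
$$\sum\lambda_i\,(dy-p_i\,dx)=0,\qquad \sum\lambda_ip_i\,(dy-p_i\,dx)=0 .$$
That is, $\sum\lambda_ip_i^k=0$ for $k=0,1,2$. By Lagrange's identity,
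$$A_i\,du_i=\rho\,\eta_i\qquad(i=1,\dots,4)$$
for a single nowhere zero function $\rho$. These four forms are closed, so $\Omega=0$ by Lemma 2.

**Linearizability and $\Omega=0$ imply rank three.** Choose coordinates in which the web is linear and no leaf is vertical. By Lemma 2 there are closed, nowhere zero forms $\alpha_i=\rho\eta_i$. The functions $p_i$ and $y-p_ix$ are constant on the leaves of $\mathcal F_i$, so the three quadruples
$$(\alpha_i),\qquad(p_i\,\alpha_i),\qquad\big((y-p_ix)\,\alpha_i\big)$$
consist of closed forms. The first two have sum zero by Lagrange's identity, and hence so does the third. They are therefore abelian relations.

Suppose that their linear combination with constant coefficients $c_0,c_1,c_2$ vanishes. Then
$$(c_0+c_2y)+(c_1-c_2x)\,p_i=0\qquad\text{for all }i.$$
Since $p_1\ne p_2$, both brackets vanish identically, so $c_0=c_1=c_2=0$. The rank is therefore three. ∎

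**Remark (webs on a domain).** By (2), a relation on a connected open set is determined by its germ at any one point. So if a web on a domain has rank three, so does each of its germs. Conversely, if every germ has rank three, the relations form a locally constant sheaf, which is constant when the domain is simply connected. Thus a 4-web on a simply connected domain has rank three exactly when it is locally linearizable everywhere and $\Omega\equiv0$.

## 4. Complement: the analytic form

We keep the notation of the proof of Lemma 1, and put $k=-m_v$ and $l=n_u$.

The two triples in (1) have connection forms $m\,du$ and $n\,dv$. The triple $(dv-P\,du,\ P\,du,\ -dv)$ has connection form $-(P_v/P)\,dv$, and likewise with $Q$ in place of $P$. Since $P_v/P+Q_v/Q=w_v/w$ and $(w_v/w)_u=(w_u/w)_v$, we obtain
$$\Omega_{123}=k\,du\wedge dv,\qquad \Omega_{124}=l\,du\wedge dv,\qquad 4\Omega=\big(k+l-(w_u/w)_v\big)\,du\wedge dv. \tag{5}$$

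A criterion of the following shape is stated in [R1, Proposition 3].

**Proposition.** *The web has rank three if and only if*
$$\Omega=0,\qquad k_u=\Big(\frac{w_u}{w}-m\Big)k,\qquad l_v=-\Big(\frac{w_v}{w}+n\Big)l. \tag{6}$$

*Proof.* By the Frobenius theorem, the rank is three exactly when the system (2) is completely integrable. The compatibility conditions for $df$ and $dg$ hold by the construction of $dz$. For $dz$, the system gives
$$(z_v)_u-(z_u)_v=\Big(k+l-\Big(\frac{w_u}{w}\Big)_v\Big)z+\Big(k_u+\Big(m-\frac{w_u}{w}\Big)k\Big)f+w\Big(l_v+\Big(n+\frac{w_v}{w}\Big)l\Big)g .$$
By (5), the three coefficients vanish exactly when (6) holds. ∎

It remains to write (6) in the invariants of [GL]. Put $D=P-Q$ and $a=Q/P$. By (1), the forms $\theta_1$, $\theta_2$, $\theta_3=du$, $\theta_4=dv/P$ satisfy
$$\theta_1+\theta_2+\theta_3=0,\qquad a\theta_1+\theta_2+\theta_4=0 .$$
This is the normalization of [GL], with basic invariant $a$ and connection form $\gamma=m\,du$. The frame dual to $\theta_1,\theta_2$ is $\partial_1=-\partial_u-Q\partial_v$, $\partial_2=-\partial_u-P\partial_v$. As in [GL], put
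$$\partial_3=\partial_2-\partial_1=-D\,\partial_v,\qquad \partial_4=a\partial_2-\partial_1=(1-a)\,\partial_u .$$
From now on, a numerical subscript on a function $h$ of weight $e$ denotes the covariant derivative $h_i=\partial_ih-e\,\gamma(\partial_i)\,h$, which has weight $e+1$. The invariant $a$ has weight zero.

Define $K$ and $N$, of weight two, by $\Omega_{123}=K\,\theta_1\wedge\theta_2$ and $\Omega_{124}=N\,\theta_1\wedge\theta_2$. Since $\theta_1\wedge\theta_2=du\wedge dv/D$, we have $K=Dk$ and $N=Dl$. The definitions of $w,m,n$ give
$$\frac{w}{D^2}=-\frac{a}{(1-a)^2},\qquad m=\frac{D_u}{D}+\frac{a_3}{(1-a)^2},\qquad n+\frac{w_v}{w}=\frac{D_v}{D}-\frac{a_u}{aD}.$$
Since $K_4=(1-a)(K_u-2mK)$ and $N_3=-DN_v$, the last two equations of (6) become
$$K_4=\frac{(1+a)a_4-3a\,a_3}{a(1-a)}\,K,\qquad N_3=-\frac{a_4}{a(1-a)}\,N. \tag{7}$$

Finally, the three subwebs containing $\mathcal F_4$ have the following normalizations.

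| Subweb | Forms with sum zero | Connection form |
|---|---|---|
| $124$ | $a\theta_1,\ \theta_2,\ \theta_4$ | $\gamma-\frac{a_2}{a}\,\theta_2$ |
| $134$ | $(a-1)\theta_1,\ -\theta_3,\ \theta_4$ | $\gamma-\frac{a_2}{1-a}\,\theta_3$ |
| $234$ | $\frac{a-1}{a}\theta_2,\ \theta_3,\ -\frac1a\theta_4$ | $\gamma-\frac{a_1}{a(1-a)}\,\theta_3$ |

For $h$ of weight one, $d(h\theta_2)=h_1\,\theta_1\wedge\theta_2$ and $d(h\theta_3)=h_3\,\theta_1\wedge\theta_2$. Hence $N=K-(a_2/a)_1$, and $\Omega=0$ becomes
$$4K=\Big(\frac{a_2}{a}\Big)_1+\Big(\frac{a_1+a\,a_2}{a(1-a)}\Big)_3. \tag{8}$$

So the rank is three if and only if (7) and (8) hold. These equations express $K$, $K_3$ and $K_4$ through $a$ and its covariant derivatives of order at most three. They are the three conditions of [GL, Theorem 9] in unexpanded form. The formula for $K_3$ printed there results from symmetrizing the third derivatives and using (8) to eliminate $a_{11}$.
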